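**A Formality Theorem for Higher Hochschild Chains**

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend Tsygan's formality theorem from the circle to simply connected closed parallelized manifolds $M$ of dimension $n\ge 4$. The factorization homology over $M$ of the functions on a smooth graded affine variety is an $L_\infty$-module over shifted polyvector fields. We identify it with an explicit strict module built from any Poincaré duality model of $M$, and we prove that these modules are all formal if and only if $M$ is a formal space. This computes the homology and the traces of the quantization of an arbitrary shifted Poisson structure.

MSC-class: 16E45; 53D55; 55P62; 55R80.

## 1 Introduction

Kontsevich's formality theorem [K1] replaces Hochschild cochains by polyvector fields. Its companion for chains was conjectured by Tsygan [Ts], proved for affine space by Shoikhet [Sh], and proved for all manifolds by Dolgushev [D]; see [LSX] for recent work on dg manifolds. It replaces Hochschild chains by differential forms, and so computes the homology and the traces of any quantized Poisson manifold.

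Associative algebras are the first of the $E_n$-algebras. In higher dimensions the theorem for cochains is known: deformations of a smooth commutative algebra as an $E_n$-algebra are governed by shifted polyvector fields [CaW], [To]. The Hochschild complex is replaced by factorization homology over a closed $n$-manifold $M$ [AF], the classical case being $M=S^1$. There is therefore a version of Tsygan's question for every $M$.

In this paper we answer it for simply connected parallelized $M$ of dimension $n\ge4$. The chains form an $L_\infty$-module over polyvector fields, and we show that it is quasi-isomorphic to a strict module of functions on a mapping space. A $k$-vector field acts there by an explicit differential operator of order $k$, which generalizes the Lie derivative of forms. We then show that the analogue of Tsygan's theorem holds exactly when $M$ is formal in the sense of rational homotopy theory.

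Factorization homology of such quantizations was computed earlier for special brackets. Linear brackets were treated by Knudsen [Kn] and Idrissi [I]. Constant brackets and their twists were treated by Markarian [Ma] and Döppenschmitt [Dö]. The idea of transgressing a bracket to a mapping space comes from the AKSZ construction [AKSZ].

All our analytic input is Idrissi's proof [I] of the Lambrechts–Stanley conjecture; see also Campos and Willwacher [CoW]. What is added here is algebraic: the treatment of arbitrary polyvector fields on arbitrary smooth targets, and the converse. The result falls short of a theory for all manifolds. It says nothing about $n\le3$ or about nontrivial fundamental groups, and in particular it does not reprove the theorem of [D].

The paper is organized as follows. Section 2 recalls $L_\infty$-modules and the operads we use. Section 3 defines the modules, states Theorems 1 and 2, and recalls Idrissi's theorem. Section 4 constructs the strict module and compares it with a bar construction. Section 5 contains the proofs and the applications, and Section 6 lists some open cases.

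We work over $\mathbb R$ with cohomological grading. "Commutative" and $\mathrm{Sym}$ are meant in the graded sense, and a cdga is a unital commutative dg algebra. The symbol $\pm$ denotes the Koszul sign. Operads are allowed to have operations of arity zero.

## 2 $L_\infty$-modules and Poisson operads

### 2.1 $L_\infty$-modules

Let $\mathfrak g$ be a dg Lie algebra. An $L_\infty$-module structure on a complex $F$ is a square-zero coderivation of degree one of the comodule $\mathrm{Sym}(\mathfrak g[1])\otimes F$, extending the differential of $F$.

We use an equivalent description. A *test algebra* is a finite-dimensional cdga $R=\mathbb R\oplus\mathfrak m$ with $\mathfrak m$ a nilpotent dg ideal.

**Proposition 1.** *An $L_\infty$-module structure on $F$ is the same as a rule that assigns to each test algebra $R$ and each Maurer–Cartan element $\pi\in\mathfrak g\otimes\mathfrak m$ a dg $R$-module structure $F_\pi$ on $F\otimes R$, compatibly with base change and with $F_0=F$ for $R=\mathbb R$. Morphisms are described in the same way.*

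**Proof.** A Maurer–Cartan element over $R$ is a map of coaugmented dg coalgebras $R^*\to\mathrm{Sym}(\mathfrak g[1])$. The target is the filtered union of its finite-dimensional dg subcoalgebras, which are dual to test algebras. Differentials on the cofree comodule $R^*\otimes F$ and on the free module $F\otimes R$ are given by the same elements of $R\otimes\mathrm{End}(F)$. The same holds for morphisms. $\Box$

If $\pi\in\hbar\mathfrak g[[\hbar]]$ is a Maurer–Cartan element, we write $F_\pi$ for the inverse limit over $R=\mathbb R[\hbar]/\hbar^m$. Filtering by powers of $\mathfrak m$ or $\hbar$ shows that a quasi-isomorphism of $L_\infty$-modules induces quasi-isomorphisms of all the complexes $F_\pi$.

We call $F$ *formal* if it is connected by quasi-isomorphisms to a strict dg module with zero differential.

### 2.2 Operads and bar constructions

Fix $n\ge4$. Let $P$ be the operad of unital Poisson algebras with bracket of degree $1-n$. It is the homology of the little $n$-disks operad, and $P\circ W=\mathrm{Sym}(\mathrm{Lie}(W))$, where $\mathrm{Lie}$ is the correspondingly shifted Lie operad.

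Let $L$ be the shifted $L_\infty$ operad. An $L$-algebra is a complex $W$ with symmetric operations of degree one and arities $k\ge2$ on $W[n]$, satisfying the $L_\infty$ relations. Following Melani [Me], let $\widehat P$ be the operad of cdgas with an $L$-structure whose operations are derivations in each argument. The operations of an $L$-algebra $W$ extend uniquely to such a structure on $\mathrm{Sym}\,W$. Hence
$$\widehat P\circ W=\mathrm{Sym}(L\circ W),$$
and the projection $\widehat P\to P$ is a quasi-isomorphism.

For an operad $O$, a right $O$-module $N$ and an $O$-algebra $B$, let $\mathrm{Bar}(N,O,B)$ be the total complex of the simplicial complex $N\circ O^{\circ\bullet}\circ B$. In characteristic zero it preserves quasi-isomorphisms in all three arguments. If $B=O\circ W$ is free, it is quasi-isomorphic to $N\circ W$, by the extra degeneracy.

Consider a zigzag of quasi-isomorphisms between pairs $(N_i,O_i)$. An $O_0$-algebra $B_0$ is transported along it as follows. For an arrow $O_{i+1}\to O_i$ we restrict. For an arrow $O_i\to O_{i+1}$ we put $B_{i+1}=\mathrm{Bar}(O_{i+1},O_i,B_i)$.

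The complexes $\mathrm{Bar}(N_i,O_i,B_i)$ are then connected by natural quasi-isomorphisms. This is clear in the first case. In the second case use
$$\mathrm{Bar}(N_i,O_i,B_i)\leftarrow \mathrm{Bar}\big(N_i,O_i,\mathrm{Bar}(O_i,O_i,B_i)\big)\rightarrow \mathrm{Bar}(N_{i+1},O_{i+1},B_{i+1}).\tag{2.1}$$
All these constructions make sense over a test algebra and commute with base change. Their underlying graded spaces depend only on the graded space of $B_0$.

## 3 Algebraic structures on higher Hochschild chains

From now on $M$ is a simply connected closed parallelized manifold of dimension $n\ge4$, and $H=H^\bullet(M,\mathbb R)$.

We call a graded commutative algebra $B$ *smooth* if it is the symmetric algebra of a finitely generated graded projective module over a smooth finitely generated $\mathbb R$-algebra. Its Lie algebra of shifted polyvector fields is
$$\mathfrak g(B)=\prod_{k\ge1}\big\{\text{symmetric maps }B[n]^{\otimes k}\to B[n]\text{ that are derivations in each argument}\big\},$$
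with the Schouten bracket and zero differential. A Maurer–Cartan element $\pi\in\mathfrak g(B)\otimes\mathfrak m$ is precisely a $\widehat P$-algebra structure on $B\otimes R$ that keeps the product and has zero differential and brackets modulo $\mathfrak m$. We denote this algebra by $B_\pi$.

Let $E$ be the operad of chains on the Fulton–MacPherson compactified configuration spaces of $\mathbb R^n$. Let $E_M$ be the right $E$-module of chains on those of $M$. Transport $B_\pi$ along $\widehat P\to P$ and along Kontsevich's formality zigzag [K2], [LV] between $P$ and $E$. The result is an $E$-algebra $\mathcal B_\pi$, the *quantization* of $\pi$. Its factorization homology is
$$\int_M\mathcal B_\pi=\mathrm{Bar}(E_M,E,\mathcal B_\pi).$$

**Definition 1.** The module of *higher Hochschild chains* $C^M(B)$ is the $L_\infty$-module over $\mathfrak g(B)$ that corresponds, by Proposition 1, to the rule $\pi\mapsto\int_M\mathcal B_\pi$.

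We now describe the replacement for differential forms. A *Poincaré duality model* of $M$ is a finite-dimensional connected cdga $A$, quasi-isomorphic to the de Rham algebra of $M$, with a chain map $\varepsilon:A\to\mathbb R[-n]$ such that the pairing $\varepsilon(aa')$ is nondegenerate. Such models exist [LS]. We normalize $\varepsilon$ to induce integration over $M$.

Let $\Delta=\sum e'\otimes e''\in A\otimes A$ be the tensor inverse to this pairing. It satisfies
$$(a\otimes1)\Delta=(1\otimes a)\Delta,\qquad \sum e'e''=0.\tag{3.1}$$
The second identity holds because $\varepsilon(\sum e'e'')=\pm\chi(M)$, and a parallelizable closed manifold has $\chi(M)=0$.

**Definition 2.** For a graded commutative algebra $B$, let $K_A(B)$ be the graded commutative algebra with a universal homomorphism $\varphi:B\to A\otimes K_A(B)$. Put
$$\langle a,b\rangle=(\varepsilon\otimes1)(a\,\varphi(b)).$$

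Thus $K_A(B)$ is the quotient of $\mathrm{Sym}((A\otimes B)[n])$ by the relations
$$\langle a,bb'\rangle=\sum\pm\langle ae',b\rangle\langle e'',b'\rangle,\qquad\langle a,1\rangle=\varepsilon(a).\tag{3.2}$$
In particular,
$$K_A(\mathrm{Sym}\,V)=\mathrm{Sym}((A\otimes V)[n]).\tag{3.3}$$
The differential of $A$ induces a derivation $d$ of $K_A(B)$.

For a $k$-vector field $\pi$ and generators $x_j=\langle a_j,b_j\rangle$, set
$$D_\pi(x_1\cdots x_m)=\sum_{i_1<\dots<i_k}\pm\big\langle a_{i_1}\cdots a_{i_k},\,\pi(b_{i_1},\dots,b_{i_k})\big\rangle\prod_{j\notin\{i_1,\dots,i_k\}}x_j.\tag{3.4}$$

**Theorem 1.** *Let $A$ be any Poincaré duality model of $M$ and let $B$ be smooth. Formula (3.4) makes $(K_A(B),d)$ a dg module over $\mathfrak g(B)$. This module is quasi-isomorphic to $C^M(B)$ as an $L_\infty$-module.*

**Theorem 2.** *The following conditions are equivalent.*

1. *The manifold $M$ is formal.*
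2. *For every smooth $B$, the module $C^M(B)$ is quasi-isomorphic to $K_H(B)$.*
3. *For every finite-dimensional graded space $V$, the module $C^M(\mathrm{Sym}\,V)$ is formal.*

**Example.** Let $M=S^7$ and $A=H$, with volume class $v$. The elements $\langle v,b\rangle$ multiply like the functions $b$, and the elements $\langle1,b\rangle$ behave like their differentials. So $K_H(B)$ is the algebra of differential forms on $B$, regraded. For a bivector, (3.4) is Koszul's formula for the Lie derivative, and we recover the shape of Tsygan's theorem.

The proof of Theorem 1 uses the Lambrechts–Stanley model
$$G_A(k)=\big(A^{\otimes k}\otimes P(k)^*\big)\big/\big((\iota_ia-\iota_ja)\,\omega_{ij}\big),\qquad d\omega_{ij}=\iota_{ij}(\Delta).\tag{3.5}$$
Here the $\omega_{ij}$ are the Arnold generators of $P(k)^*$, and $\iota_i$, $\iota_{ij}$ insert elements into the indicated tensor factors. Since $\chi(M)=0$, this is a right comodule over $P^*$. The cocomposition multiplies the factors of $A$ attached to colliding points, and on the $\omega_{ij}$ it is the cocomposition of $P^*$.

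**Theorem 3** (Idrissi [I], main theorem and Section 5). *For every Poincaré duality model $A$ of $M$, the pairs $(G_A^*,P)$ and $(E_M,E)$ are connected by a zigzag of quasi-isomorphisms of operads and right modules. On the operads it is Kontsevich's formality zigzag.*

## 4 The module $K_A(B)$ and its resolution

We first check that (3.4) is well defined.

**Proposition 2.** *For every graded commutative algebra $B$, the operators (3.4) descend to $K_A(B)$. They commute with $d$ in the graded sense and satisfy $[D_\pi,D_{\pi'}]=D_{[\pi,\pi']}$.*

**Proof.** On $S=\mathrm{Sym}((A\otimes B)[n])$, the operator $D_\pi$ is the coderivation associated with the $A$-linear extension of $\pi$. The commutation relations hold on $S$, since the Schouten bracket is the commutator of coderivations. It remains to show that $D_\pi$ preserves the ideal $J$ generated by (3.2).

Take
$$\varrho=\langle a,bb'\rangle-\sum\pm\langle ae',b\rangle\langle e'',b'\rangle,$$
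and apply $D_\pi$ to $\varrho\,x_1\cdots x_m$. The terms in which no generator of $\varrho$ enters $\pi$ are multiples of $\varrho$.

Next fix $k-1$ of the $x_j$ that enter $\pi$ together with one generator of $\varrho$. Let $\tilde a$ be the product of their $A$-components, and let $\xi$ be the derivation of $B$ obtained by inserting their $B$-components into $\pi$. Apart from the remaining factors $x_j$, the contribution is
$$\langle a\tilde a,\xi(bb')\rangle-\sum\pm\langle ae'\tilde a,\xi b\rangle\langle e'',b'\rangle-\sum\pm\langle ae',b\rangle\langle e''\tilde a,\xi b'\rangle .$$
Expand $\xi(bb')$ by the Leibniz rule, and use the first identity in (3.1) to move $\tilde a$ across $\Delta$ in the last sum. The expression becomes a sum of two relations of the form (3.2).

In the remaining terms both $\langle ae',b\rangle$ and $\langle e'',b'\rangle$ enter $\pi$. They contain the factor $\sum e'e''$, so they vanish by (3.1).

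For $\varrho=\langle a,1\rangle-\varepsilon(a)$ the check is immediate, because $\pi$ vanishes when one argument is $1$. $\Box$

It follows that $K_A$ is a functor from $\widehat P$-algebras to complexes. Its differential is the sum of $d$, the derivation induced by the differential of the algebra, and the operators (3.4) of all the brackets. The same applies over a test algebra, where
$$K_A(B_\pi)=(K_A(B)\otimes R,\ d+d_R+D_\pi).$$

If $W$ is an $L$-algebra, then by (3.3) the complex $K_A(\mathrm{Sym}\,W)$ is the Chevalley–Eilenberg complex of $A\otimes W$. In particular, there are symmetric sequences $\widehat{\mathcal K}$ and $\mathcal K$ with
$$\widehat{\mathcal K}\circ W=K_A(\widehat P\circ W)=\mathrm{Sym}\big((A\otimes (L\circ W))[n]\big),$$
$$\mathcal K\circ W=K_A(P\circ W)=\mathrm{Sym}\big((A\otimes\mathrm{Lie}(W))[n]\big).$$
By functoriality they are right modules over $\widehat P$ and $P$ respectively. The map $\widehat{\mathcal K}\to\mathcal K$ is a quasi-isomorphism. To see this, filter by symmetric degree, which is bounded in each arity, and use that $L\to\mathrm{Lie}$ is a quasi-isomorphism.

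The next statement is proved in [I, Section 5] for the underlying Lie modules. We need the full Poisson module structure.

**Proposition 3.** *The right $P$-modules $\mathcal K$ and $G_A^*$ are isomorphic.*

**Proof.** Let $[a_1,\dots,a_m]\in G_A^*(m)$ be the functional that vanishes on all monomials containing some $\omega_{ij}$ and equals $\bigotimes_i\varepsilon(a_i\,\cdot\,)$ on $A^{\otimes m}$.

A monomial in the $\omega_{ij}$ defines a graph, and hence a partition of $\{1,\dots,k\}$ into connected components. This decomposes $G_A(k)$, as a graded space, into a sum over partitions. The summand of a partition is the tensor product over its blocks $T$ of the spaces $A\otimes\mathrm{Lie}(T)^*$.

Compose $[a_1,\dots,a_m]$ with Lie words $\ell_1,\dots,\ell_m$ on the blocks of a partition. The result vanishes on all other summands, and on the given summand we obtain the evident perfect pairing. Therefore
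$$\Theta:\mathcal K\circ W\to G_A^*\circ W,\qquad \prod_i\langle a_i,\ell_i\rangle\mapsto\pm[a_1,\dots,a_m](\ell_1,\dots,\ell_m),$$
is an isomorphism of graded spaces.

Transposing the cocomposition against the product and the unit of $P$ gives
$$[a,\dots](bb',\dots)=\sum\pm[ae',e'',\dots](b,b',\dots),\qquad [a,\dots](1,\dots)=\varepsilon(a)\,[\dots](\dots).$$
These are the relations (3.2). Hence the formula for $\Theta$ stays valid when the $\ell_i$ are arbitrary elements of $P\circ W$. On both sides the module structure is given by substitution into these arguments, so $\Theta$ is a map of right $P$-modules.

It now suffices to compare the differentials on the generators $[a_1,\dots,a_m]$. Apart from the terms coming from the differential of $A$, the differential of this functional is nonzero only on monomials with exactly one factor $\omega_{ij}$. By (3.5) and the identity
$$(\varepsilon\otimes\varepsilon)\big((a_i\otimes a_j)(x\otimes1)\Delta\big)=\pm\varepsilon(a_ia_jx),$$
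it equals
$$\sum_{i<j}\pm[a_ia_j,\dots](\{b_i,b_j\},\dots).$$
This is (3.4) for the bracket of $P$. We choose the overall sign of $\omega_{ij}$ to match that of the bracket. $\Box$

For every $\widehat P$-algebra $B$, the action $\widehat P\circ B\to B$ induces an augmentation
$$\mathrm{aug}:\mathrm{Bar}(\widehat{\mathcal K},\widehat P,B)\to K_A(B).\tag{4.1}$$
It is a quasi-isomorphism when $B$ is a free $\widehat P$-algebra. The point of the next proposition is that no resolution is needed for smooth algebras either.

**Proposition 4.** *Let $B$ be a free graded commutative algebra or a smooth algebra, with zero differential and zero brackets. Then (4.1) is a quasi-isomorphism.*

**Proof.** We use the following observation twice. Let $B_\bullet\to B$ be an augmented simplicial $\widehat P$-algebra, and write $|\cdot|$ for the total complex. Suppose that

- it has an extra degeneracy as an augmented simplicial complex;
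- (4.1) is a quasi-isomorphism for each $B_j$;
- $|K_A(B_\bullet)|\to K_A(B)$ is a quasi-isomorphism.

Then (4.1) is a quasi-isomorphism for $B$. Indeed, each term $\widehat{\mathcal K}\circ\widehat P^{\circ k}\circ B_\bullet$ of the bar construction is a functor of the underlying complex, so it inherits the extra degeneracy. Thus $|\mathrm{Bar}(\widehat{\mathcal K},\widehat P,B_\bullet)|$ is quasi-isomorphic to $\mathrm{Bar}(\widehat{\mathcal K},\widehat P,B)$, and the claim follows by two out of three.

*Free algebras.* Let $B=\mathrm{Sym}\,V$, and regard $V$ as an abelian $L$-algebra. Put $W_j=L^{\circ(j+1)}\circ V$ and $B_j=\mathrm{Sym}\,W_j$. Each $B_j$ is a free $\widehat P$-algebra, and $W_\bullet\to V$ has an extra degeneracy as a simplicial complex. This gives the first two conditions.

For the third, filter the Chevalley–Eilenberg complexes $K_A(B_j)$ by symmetric degree. This filtration is increasing, exhaustive and bounded below. Its quotients $\mathrm{Sym}^m((A\otimes W_\bullet)[n])$ inherit the extra degeneracy.

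*Smooth algebras.* Let $B_\bullet\to B$ be the standard simplicial resolution by free graded commutative algebras, with zero brackets. It has an extra degeneracy on underlying graded spaces, and the free case gives the second condition. We verify the third.

Give $\langle a,b\rangle$ the weight $n-|a|\ge0$. The relations (3.2) are homogeneous, and $d$ lowers weight by one. Filtering by weight, we may therefore drop $d$ and treat each weight separately.

For any $B'$, the weight zero part of $K_A(B')$ is $B'$. Let $I$ be the ideal of positive weight, and let $\bar A$ be the augmentation ideal of $A$. There is a natural map
$$\mathrm{Sym}^m_{B'}(\bar A^*\otimes\Omega^1_{B'})\to I^m/I^{m+1}.\tag{4.2}$$
It is an isomorphism for free $B'$, by (3.3). It is also an isomorphism for smooth $B'$. Indeed, $\bar A$ is nilpotent, so $K_A$ commutes with localization and étale base change, and $B'$ is locally étale over a free algebra.

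In each weight the $I$-adic filtration is finite. Since $B$ is smooth, its cotangent complex is the projective module $\Omega^1_B$. The modules $\Omega^1_{B_j}$ are free, and symmetric powers are direct summands of tensor powers. Hence the left side of (4.2) for $B_\bullet$ resolves the left side for $B$. This proves the third condition. $\Box$

## 5 The formality theorem and its applications

### 5.1 Proof of Theorem 1

Proposition 2 gives the dg module structure on $K_A(B)$. By Proposition 3 and Theorem 3 there is a zigzag of quasi-isomorphisms of pairs
$$(\widehat{\mathcal K},\widehat P)\longrightarrow(\mathcal K,P)\cong(G_A^*,P)\longleftrightarrow\cdots\longleftrightarrow(E_M,E).$$
Transport $B_\pi$ along it as in Section 2.2, and append (4.1). We obtain
$$K_A(B_\pi)\longleftarrow\mathrm{Bar}(\widehat{\mathcal K},\widehat P,B_\pi)\longleftrightarrow\cdots\longleftrightarrow\int_M\mathcal B_\pi .\tag{5.1}$$
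Every term is a fixed graded space tensored with $R$, and all terms and arrows commute with base change. By Proposition 1, (5.1) is a zigzag of morphisms of $L_\infty$-modules over $\mathfrak g(B)$. It starts at the strict module $K_A(B)$ and ends at $C^M(B)$.

It remains to examine the arrows for $R=\mathbb R$ and $\pi=0$. The first is a quasi-isomorphism by Proposition 4. The others are quasi-isomorphisms by (2.1). $\Box$

### 5.2 Proof of Theorem 2

If $M$ is formal, then $H$ with zero differential is a Poincaré duality model. So (1) implies (2) by Theorem 1. The module $K_H(B)$ has zero differential, so (2) implies (3).

Assume (3). The difficulty is that quasi-isomorphisms of $L_\infty$-modules need not respect the product of $K_A(B)$. We therefore extract a purely linear consequence of (3) first, and use the product only afterwards.

Let $\rho:(\mathrm{Sym}\,Z,Q)\to H$ be the bigraded minimal model of Halperin and Stasheff [HS]. The space $Z$ has finite type and lies in degrees at least two. It carries a second, *lower* grading $Z=\bigoplus_{\ell\ge0}Z_\ell$. The differential $Q$ decreases lower degree by one, and $\rho$ is a quasi-isomorphism that maps $\mathrm{Sym}\,Z_0$ onto $H$.

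Choose $z\in(\mathrm{Sym}\,Z_0)^n$ with $\varepsilon(\rho(z))=1$. Put
$$K=K_A(\mathrm{Sym}\,Z),\qquad\partial=d+D_Q,\qquad\delta=\langle1,z\rangle\in K^0 .$$
Since $Q$ is a vector field, $(K,\partial)$ is a cdga. By Definition 2 it represents cdga maps out of $(\mathrm{Sym}\,Z,Q)$ into $A\otimes(-)$. The element $\delta$ measures the degree of such a map, and $d\delta=D_Q\delta=0$.

**Step 1. No power of $\delta$ is $\partial$-exact.**

Suppose that $\delta^j=\partial x$. For large $N$ both $x$ and $\delta$ lie in $K_V=K_A(\mathrm{Sym}\,V)$, where $V=Z^{\le N}$. By minimality $Q$ preserves $\mathrm{Sym}\,V$. Thus $\hbar Q$ is a Maurer–Cartan element of $\mathfrak g(\mathrm{Sym}\,V)[[\hbar]]$.

By (3) and Theorem 1, the complex $(K_V[[\hbar]],d+\hbar D_Q)$ is quasi-isomorphic to a complex of the form $(F[[\hbar]],\hbar D)$, where $D$ is a differential on a real graded space $F$. The cohomology of the latter is
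$$H(F,D)[[\hbar]]\oplus\mathrm{im}\,D .$$
So its $\hbar$-torsion is killed by $\hbar$, and the same is true for the former complex.

Write $x=\sum_{\ell\le e}x_\ell$ according to lower degree. The operator $d$ preserves this degree, $D_Q$ decreases it by one, and $\delta$ has lower degree zero. Therefore
$$(d+\hbar D_Q)\sum_\ell\hbar^{e-\ell}x_\ell=\hbar^e\delta^j .$$
The class of $\delta^j$ is thus torsion, and so $\hbar\delta^j$ is a coboundary. Comparing coefficients of $\hbar^0$ and $\hbar^1$ gives $y_0,y_1\in K_V$ with
$$dy_0=0,\qquad\delta^j=D_Qy_0+dy_1 .\tag{5.2}$$

By (3.3) and the Künneth formula, $H(K_V,d)=K_H(\mathrm{Sym}\,V)$. The universal homomorphism for $A$ induces the one for $H$, since it does so on $V$. Hence this identification respects $\delta$ and $D_Q$.

The homomorphism $\rho$ defines a character $K_H(\mathrm{Sym}\,V)\to\mathbb R$. It kills the image of $D_Q$, because $\rho Q=0$, and it sends $\delta$ to $1$. This contradicts (5.2).

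**Step 2. There is a graded field $\Bbbk\supset\mathbb R$, concentrated in even degrees, such that $A\otimes\Bbbk$ is a formal cdga over $\Bbbk$.**

By a graded field we mean a nonzero graded commutative ring in which all nonzero homogeneous elements are invertible.

By Step 1, the cdga $K'=K[\delta^{-1}]$ has nonzero cohomology. Let $I\subset K'$ be the ideal generated by the odd elements and their differentials. We claim that $I$ is proper.

Otherwise $1=\sum c_i\,\partial x_i+\nu$, where the $x_i$ are odd, the $c_i$ are even, and $\nu$ is nilpotent. Then $u=\partial(\sum c_ix_i)$ differs from $1$ by a nilpotent element. So $u$ is an invertible cocycle, and $1=\partial(u^{-1}\sum c_ix_i)$. This contradicts $H(K')\neq0$.

Divide $K'/I$ by a homogeneous prime ideal and invert all nonzero homogeneous elements. We obtain a graded field $\Bbbk$ and a cdga map $K\to\Bbbk$ that does not kill $\delta$. It corresponds to a map of cdgas over $\Bbbk$,
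$$f:(\mathrm{Sym}\,Z\otimes\Bbbk,Q)\to A\otimes\Bbbk,\qquad\varepsilon(f(z))\ne0 .$$

The induced endomorphism of $H\otimes\Bbbk$ does not kill the top class. By Poincaré duality every nonzero homogeneous ideal of $H\otimes\Bbbk$ contains the top class. So this endomorphism is injective, and hence bijective. Thus $f$ and $\rho$ connect $A\otimes\Bbbk$ to $H\otimes\Bbbk$ by quasi-isomorphisms.

**Step 3. The manifold $M$ is formal.**

Let $\mathcal M$ be the minimal Sullivan model of $A$. The algebra $\mathcal M\otimes\Bbbk$ is cofibrant over $\Bbbk$. By Step 2 there is therefore a quasi-isomorphism
$$g:\mathcal M\otimes\Bbbk\to H\otimes\Bbbk .$$
After composing with an automorphism of $H\otimes\Bbbk$, we may assume that $g$ induces the identity on cohomology. It is surjective, and its kernel is acyclic.

Let $w$ be the $\Bbbk$-linear derivation of $H\otimes\Bbbk$ that acts by $j$ on $H^j$. We construct a $\Bbbk$-linear derivation $\theta$ of $\mathcal M\otimes\Bbbk$, of degree zero, with
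$$\theta d=d\theta,\qquad g\theta=wg .$$
We proceed by induction on the generators $v$ of $\mathcal M$. Choose a lift $y$ of $wg(v)$. Then $\theta(dv)-dy$ is a cocycle in $\ker g$, so it equals $dy'$ for some $y'\in\ker g$. Put $\theta(v)=y+y'$.

Choose an $\mathbb R$-linear map $\lambda:\Bbbk\to\mathbb R$ of degree zero with $\lambda(1)=1$. Then $\theta_0=(1\otimes\lambda)\theta|_{\mathcal M}$ is a derivation of $\mathcal M$. It commutes with $d$ and acts by $j$ on $H^j$.

Since $\mathcal M$ has finite type, $\exp\theta_0$ is defined. It is an automorphism of $\mathcal M$ that acts on $H^j$ by $\exp(j)$. Sullivan's criterion [Su, Theorem 12.7] says that a minimal model of finite type is formal if a grading automorphism of its cohomology, with scalar not a root of unity, lifts to it. Hence $M$ is formal. $\Box$

### 5.3 Applications

Let $B$ be smooth, and let $\pi\in\hbar\,\mathfrak g(B)[[\hbar]]$ be a Maurer–Cartan element. For example, one can take $\pi=\hbar\pi_1$ for any Poisson bracket $\pi_1$ of degree $1-n$. We write $\int_M\mathcal B_\pi$ for the $\hbar$-adically completed factorization homology.

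**Corollary 1.** *There is a quasi-isomorphism*
$$\int_M\mathcal B_\pi\simeq\big(K_A(B)[[\hbar]],\,d+D_\pi\big).$$
*If $M$ is formal, the right side may be replaced by $(K_H(B)[[\hbar]],D_\pi)$. If moreover $\pi=\hbar\pi_1$, then*
$$H\Big(\int_M\mathcal B_\pi\Big)\cong H(K_H(B),D_{\pi_1})[[\hbar]]\ \oplus\ \mathrm{im}\,D_{\pi_1},$$
*where $\hbar$ acts by zero on the second summand.*

**Proof.** Twist the quasi-isomorphisms of Theorem 1 by $\pi$. $\Box$

For $M=S^1$, traces are the closed functionals on Hochschild chains. Accordingly, we define the space of *$M$-traces* on $\mathcal B_\pi$ as the cohomology of the $\mathbb R[[\hbar]]$-linear dual of $\int_M\mathcal B_\pi$.

**Corollary 2.** *The $M$-traces on $\mathcal B_\pi$ are the $\mathbb R[[\hbar]]$-valued functionals on $K_A(B)[[\hbar]]$ that vanish on the image of $d+D_\pi$, modulo functionals of the form $t\circ(d+D_\pi)$.*

**Proof.** The quasi-isomorphisms in Corollary 1 connect topologically free complexes and remain quasi-isomorphisms modulo $\hbar$. Their duals have the same two properties. $\Box$

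Both cases of Theorem 2 occur. Compact simply connected Lie groups of dimension at least four are parallelizable and formal. So are simply connected products of two or more spheres with an odd-dimensional factor.

For the other case, embed a non-formal simply connected finite complex $Y$ in a Euclidean space of large dimension, and let $N$ be the boundary of a regular neighborhood. Then $M=N\times S^3$ is simply connected and parallelizable. It has $Y$ as a homotopy retract, so it is not formal. The literal analogue of Tsygan's theorem is false for this $M$, and Theorem 1 gives the correct replacement.

## 6 Concluding remarks

No characteristic class of the target appears in Theorem 1. The construction $K_A$ is strictly functorial, so no Fedosov resolution of the kind used in [D] was needed to pass from affine space to a smooth variety.

Simple connectivity and the bound $n\ge4$ enter the comparison with factorization homology through Theorem 3. For a general parallelized manifold one can start from the model of [CoW]. Its partition function contains graphs with loops, and we expect these to add terms to (3.4) that are nonlinear in $\pi$. We have not determined when they can be removed.

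Parallelizability is used both to define $E_M$ and to obtain the second identity in (3.1). An extension to oriented manifolds should involve framed $E_n$-algebras and a volume form on the target.
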